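\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lb}{\varLambda}
\newcommand{\alb}{\overline{\varLambda}}
\newcommand{\el}{\varepsilon}
\newcommand{\us}{u^{\sharp}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[The Prodi-Serrin theorem in Besov classes]{A local determining wavenumber and the Prodi-Serrin uniqueness theorem in the largest critical Besov classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Leray-Hopf solution of the 3D Navier-Stokes equations is known to be regular if it belongs to $L^r(0,T;B^{2/r-1}_{\infty,\infty})$, $1\le r<\infty$, or to $C([0,T];B^{-1}_{\infty,\infty})$. When the smoothness index is negative, uniqueness was known only among solutions in the same class. We prove that such a solution is unique among all Leray-Hopf solutions. More generally, this holds whenever a time-averaged determining wavenumber of the solution is finite. The initial datum is only assumed to have finite energy, and it need not lie in $BMO^{-1}$. The proof uses a determining wavenumber that depends on position as well as on time.

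\bigskip

CLASSIFICATION CODE: 35Q30, 35A02, 76D05.
\end{abstract}

\maketitle

\section{Introduction}

We study the Navier-Stokes equations (NSE) in $\R^3$ with unit viscosity,
\begin{equation}\label{nse}
\left\{
\begin{array}{l}
u_t+(u\cdot\nabla)u-\Delta u+\nabla p=0,\\
\nabla\cdot u=0.
\end{array}
\right.
\end{equation}
Every divergence-free datum in $L^2$ gives rise to a Leray-Hopf solution \cite{Leray}. If one such solution lies in $L^r(0,T;L^\alpha)$ with $2/r+3/\alpha=1$, the Ladyzhenskaya-Prodi-Serrin theorem gives two conclusions (see \cite{Prodi,Serrin,ESS}). The solution is regular, and every Leray-Hopf solution with the same datum coincides with it. The second conclusion is called weak-strong uniqueness.

The first conclusion is known under much weaker assumptions. By the work of Kozono, Ogawa, and Taniuchi \cite{KOT}, Kozono and Shimada \cite{KS}, and Cheskidov and Shvydkoy \cite{CS1}, it suffices that
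\begin{equation}\label{classes}
u\in L^r(0,T;B^{\frac2r-1}_{\infty,\infty}),\quad 1\le r<\infty,\qquad\text{or}\qquad u\in C([0,T];B^{-1}_{\infty,\infty}).
\end{equation}
For each time exponent this is the largest Besov class with the critical scaling. The question addressed here is whether \eqref{classes} also implies the second conclusion.

Weak-strong uniqueness was proved in $L^2(0,T;BMO)$ by Kozono and Taniuchi \cite{KTan}, in some Besov classes of positive smoothness by Gallagher and Planchon \cite{GP}, and in classes of multipliers and paramultipliers by Germain \cite{Germain}. Chen, Miao, and Zhang \cite{CMZ} took up the question for \eqref{classes} and answered it for $1<r<2$. For $r>2$ and at the endpoint, where the smoothness is negative, the known theorems require \emph{both} solutions to belong to such a class; see Lemari\'e-Rieusset \cite{LR1}, \cite{CMZ}, and May \cite{May}.

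The obstacle is at the initial time. A solution in \eqref{classes} satisfies $\|u(t)\|_{L^\infty}=o(t^{-1/2})$ (see \cite{May} for $r>2$), so the energy method gives
\begin{equation}\label{gronwall}
\frac{d}{dt}\|v-u\|_{L^2}^2\le\frac{o(1)}{t}\|v-u\|_{L^2}^2 .
\end{equation}
This is inconclusive unless $v-u$ is known to vanish at some rate. Chemin \cite{Chemin}, Dong and Zhang \cite{DZ}, and Barker \cite{Barker} treated the mild solutions of Koch and Tataru \cite{KT} for data that lie in $BMO^{-1}$ and also in a space slightly better than $L^2$, such as $H^s$ with $s>0$ or $L^m$ with $m>2$. See \cite{LR2} for a weighted version for suitable solutions. Condition \eqref{classes} provides none of this information about the datum, as we show in Proposition~\ref{example}.

Our starting point is the determining wavenumber of Cheskidov and Dai \cite{CD}; see also \cite{CDK,CS2}. At each time it separates the high modes, whose Reynolds number is small, from the low modes, whose gradient is controlled. Above this wavenumber the viscosity absorbs the difference of two solutions, and on average the wavenumber is bounded in terms of the dissipation. We state our hypothesis using a time-averaged variant:
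\begin{equation}\label{defL}
\begin{split}
\alb_u:=\min\Big\{\lambda_q:\ q\in\mathbb N,\ \ &\lambda_p\int_I\|u_p\|_{L^\infty}\,dt\le c_0\ \text{ for all } p\ge q\\
&\text{and all intervals } I\subset[0,T]\text{ with }|I|\le\lambda_p^{-2}\Big\}.
\end{split}
\end{equation}
Here $\lambda_q=2^q$, $u_p$ is a Littlewood-Paley block, $c_0$ is a small absolute constant, and $\min\emptyset=\infty$. Thus, above $\alb_u$, the Reynolds number $\lambda_p^{-1}\|u_p\|_{L^\infty}$ is small on average over each viscous time interval.

\begin{Theorem}\label{main}
Let $u$ be a Leray-Hopf solution on $[0,T]$ with $\alb_u<\infty$. Then $u$ is regular on $(0,T]$, and there is a constant $C_u$ such that every Leray-Hopf solution $v$ satisfies
\[
\|v(t)-u(t)\|_{L^2}\le C_u\|v(0)-u(0)\|_{L^2},\qquad 0\le t\le T.
\]
In particular, $v=u$ if $v(0)=u(0)$.
\end{Theorem}

The solution $v$ need not be suitable, and its energy inequality is used only from time $0$. The theorem settles the question above for the whole range of exponents.

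\begin{Corollary}\label{cor}
A Leray-Hopf solution $u$ on $[0,T]$ is the only Leray-Hopf solution with datum $u(0)$ in each of the following cases:
\begin{itemize}
\item[(i)] $u\in L^r(0,T;B^{2/r-1}_{\infty,\infty})$ for some $1\le r<\infty$;
\item[(ii)] $u\in C([0,T];B^{-1}_{\infty,\infty})$;
\item[(iii)] the norm of $u$ in $L^{r,\infty}(0,T;B^{2/r-1}_{\infty,\infty})$ is at most $(1-\frac1r)c_0$ for some $1<r\le\infty$;
\item[(iv)] with $Q(t):=\min\{q\in\mathbb N:\lambda_p^{-1}\|u_p(t)\|_{L^\infty}<c_0/2\ \ \forall p>q\}$,
\[
\limsup_{q\to\infty}\int_0^T1_{q\le Q(t)}\,\lambda_q\|u_q\|_{L^\infty}\,dt<c_0/2.
\]
\end{itemize}
\end{Corollary}

Up to the value of the constant, (iv) is the low-mode regularity criterion of \cite{CD2}, which contains that of \cite{CS2}. One does not expect that the smallness in (iii) can be dropped, in view of the non-unique Leray-Hopf solutions with large critical data in the preprints \cite{HWY,HQSZ}.

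In \cite{CD} the low modes of the two solutions agree by assumption. Here they do not, and they are responsible for the right-hand side of \eqref{gronwall}. Their main effect, however, is to carry the small eddies of $u$ from one place to another. We therefore compare $v$ with a copy of $u$ that is transported by the low modes of the difference. Which modes count as low is decided at each point by a local determining wavenumber, chosen so that the transport is bi-Lipschitz. Where this wavenumber falls below $t^{-1/2}$, we delete the eddies of $u$ that lie above it. The size of that region is bounded by the dissipation of the difference, so the cost of the deletion is absorbed by the viscosity.

Several ingredients come from elsewhere. Relative energies with a shift are used for shocks by Leger and Vasseur \cite{LV}. Following the flow of a mollified velocity is a device of Vasseur \cite{Vasseur}. Our mollification at a variable scale is a form of the Lipschitz truncation of Acerbi and Fusco \cite{AF}. The Piola transform is a standard tool for fluids in moving domains \cite{IW}.

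\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and $A\sim B$ if also $B\lesssim A$. In estimates of $m$ derivatives, $C$ may depend on $m$. The $L^p(\R^3)$ norm is $\|\cdot\|_p$, the $L^2$ inner product is $(\cdot,\cdot)$, and $\PP$ is the Leray projection. Our conventions for matrices are $(\nabla u)_{ij}=\partial_ju_i$, $(a\otimes b)_{ij}=a_ib_j$, and $(\dv G)_i=\partial_jG_{ij}$. The mean of $g$ over a ball $B$ is $(g)_B$. The uncentered maximal function of $|g|$ is $Mg$, so that $\|Mg\|_2\lesssim\|g\|_2$.

\subsection{Littlewood-Paley decomposition}
Let $u_q=\Delta_qu$, $q\in\Z$, be the homogeneous dyadic blocks of $u\in L^2$, with frequencies of size $\lambda_q=2^q$. All the facts below can be found in \cite{BCD} or follow by summing Bernstein's inequality over the blocks. We set
\[
\|u\|_{B^s_{\infty,\infty}}:=\max\Big\{\Big\|\sum_{q<0}u_q\Big\|_\infty,\ \sup_{q\ge0}\lambda_q^s\|u_q\|_\infty\Big\},\qquad
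\|u\|_{\dot B^s_{\infty,\infty}}:=\sup_{q\in\Z}\lambda_q^s\|u_q\|_\infty .
\]
The quantity $[u]:=\|u\|_{\dot B^{1/2}_{\infty,\infty}}$ is equivalent to the H\"older seminorm of exponent $1/2$. We have
\begin{equation}\label{bern}
\|u_q\|_\infty\lesssim\lambda_q^{3/2}\|u_q\|_2,\qquad
\|e^{t\Delta}u_q\|_\infty\lesssim e^{-c\lambda_q^2t}\|u_q\|_\infty,
\end{equation}
and, for every $\lambda>0$,
\begin{equation}\label{Pdiv}
\|\PP\dv G\|_\infty\lesssim\lambda\|G\|_\infty+\lambda^{-1}\|\nabla^2G\|_\infty.
\end{equation}
Since the kernel of $\PP\dv$ is $O(|x|^{-4})$ away from the origin, we also have
\begin{equation}\label{far}
|\PP\dv G(y)|\lesssim R^{-1}\|G\|_\infty\qquad\text{if }G=0\text{ on }B(y,R).
\end{equation}

\subsection{Hardy's inequality and the div-curl lemma}
For $k\ge0$ and $1\le r<\infty$, Minkowski's inequality gives
\begin{equation}\label{hardy}
\Big\|\int_0^\infty k(\vartheta)\beta(\vartheta t)\,d\vartheta\Big\|_{L^r(0,\infty)}\le\|\beta\|_{L^r(0,\infty)}\int_0^\infty k(\vartheta)\vartheta^{-1/r}\,d\vartheta.
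\end{equation}

We use the theorem of Coifman, Lions, Meyer, and Semmes \cite{CLMS} in its dual form. If $b\in L^2$ is divergence-free, $g\in H^1$, and $\pi\in L^\infty$, then
\begin{equation}\label{clms}
\Big|\int\pi\,b\cdot\nabla g\Big|\lesssim\|\pi\|_{BMO}\|b\|_2\|\nabla g\|_2.
\end{equation}
We also recall that smooth Fourier multipliers homogeneous of degree zero map $L^\infty$ to $BMO$.

\begin{Lemma}\label{divcurl}
For a matrix field $G\in H^3$ and functions $g,h\in H^1$,
\[
\Big|\int h\,(\PP\dv G)\cdot\nabla g\Big|\lesssim\|G\|_\infty\|\nabla g\|_2\|\nabla h\|_2.
\]
\end{Lemma}

\begin{proof}
We have $\PP\dv G=\curl\psi$, where $\psi=\curl(-\Delta)^{-1}\dv G\in H^3$ and $\|\psi\|_{BMO}\lesssim\|G\|_\infty$. The integral equals $\int\psi\cdot(\nabla h\times\nabla g)$, and \eqref{clms} applies to each component.
\end{proof}

\subsection{Weak solutions and relative energy}\label{sec:weak}
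By a weak solution we mean a divergence-free field $v\in C_{\mathrm w}([0,T];L^2)\cap L^2(0,T;H^1)$ that solves \eqref{nse} in distributions. Its energy defect is
\[
\delta_v(t):=\tfrac12\|v(0)\|_2^2-\tfrac12\|v(t)\|_2^2-\int_0^t\|\nabla v\|_2^2\,ds.
\]
It is a Leray-Hopf solution if $\delta_v(t)\ge\delta_v(s)$ for $s=0$ and almost every $s>0$, and for all $t\ge s$. If $\delta_v\ge0$, then $v(t)\to v(0)$ in $L^2$ and $\delta_v(t)\to0$ as $t\to0$.

Let $U$ be divergence-free and Lipschitz on $[\tau,T]$ with values in $H^3$, and put $w=v-U$. Testing the equation for $v$ with $U$ gives, for $\tau\le t\le T$,
\begin{equation}\label{rel}
\tfrac12\|w(t)\|_2^2+\int_\tau^t\|\nabla w\|_2^2\,ds+\delta_v(t)=\tfrac12\|w(\tau)\|_2^2+\delta_v(\tau)-\int_\tau^t\cR\,ds,
\end{equation}
where
\begin{equation}\label{defR}
\cR:=(U_t,w)+(\nabla U-U\otimes v,\nabla w).
\end{equation}

A solution is regular on an interval if it is smooth there with values in every $H^m$. We use two results of Leray \cite{Leray} on a Leray-Hopf solution $u$. For almost every $s$, it is regular on some interval $(s,b)$. If it is regular on $(s,b)$ and $\|u(t)\|_\infty$ stays bounded as $t\uparrow b$, then it is regular in a neighborhood of $b$ in $[0,T]$.

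Finally, suppose that $u$ is regular on $(0,T]$ and $\sqrt t\|u(t)\|_\infty\le\el$, with $\el$ below an absolute constant. The smoothing estimates for bounded mild solutions \cite[Section 4]{KNSS}, applied from time $t/2$, give
\begin{equation}\label{smooth}
\|\nabla^mu(t)\|_\infty\lesssim\el\,t^{-(m+1)/2},\qquad m\ge0.
\end{equation}

\section{The averaged wavenumber, regularity, and the initial layer}\label{sec:layer}

In this section we turn the assumption $\alb_u<\infty$ into a pointwise bound. Put $b_q(t):=\lambda_q^{1/2}\|u_q(t)\|_\infty$, so that $[u]=\sup_qb_q$. On an interval of regularity this supremum is attained and is continuous in time.

\begin{Lemma}\label{frame}
Let $u$ be regular on $[t-h,t]$ with $[u]\le2H$ there. Let $q\in\Z$ and $\omega:=\lambda_q^{1/2}H$. Then
\begin{align}
|b_q(t)-b_q(t-h)|&\lesssim H(\omega+\lambda_q^2)h,\label{slow}\\
b_q(t)&\lesssim H\big(e^{-c\lambda_q^2h}+\omega h(1+\lambda_q\sqrt h)\big).\label{damp}
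\end{align}
If in addition $b_q(t)=H>0$ and $\lambda_q\ge\alb_u$, then, for $c_0$ small,
\begin{equation}\label{record}
\lambda_q^2h\lesssim1\qquad\text{and}\qquad\omega h\lesssim c_0.
\end{equation}
\end{Lemma}

\begin{proof}
Let $x(s)$ be a particle trajectory of $u$. Set $g(s,y)=u_q(s,x(s)+y)$ and $\tilde u(s,y)=u(s,x(s)+y)-u(s,x(s))$. Then
\[
g_s-\Delta g=-\Delta_q\PP\dv(\tilde u\otimes\tilde u).
\]
The operator $\Delta_q\PP\dv$ has kernel $\lambda_q^4K(\lambda_q\cdot)$ with $K$ a Schwartz function, and $|\tilde u|^2\lesssim H^2|y|$. So the right-hand side is $O(H^2(1+\lambda_q|y|))$. It follows that $|g_s(s,0)|\lesssim H^2+\lambda_q^{3/2}H$. Since a trajectory passes through every point, this gives \eqref{slow}. Duhamel's formula at $y=0$ and \eqref{bern} give \eqref{damp}.

Now let $b_q(t)=H$ and $\lambda_q\ge\alb_u$. By \eqref{slow} on subintervals, $\lambda_q\|u_q\|_\infty\ge\omega/2$ on an interval of length $c\min\{h,\lambda_q^{-2},\omega^{-1}\}$. Hence \eqref{defL} yields $\min\{\omega h,\omega\lambda_q^{-2},1\}\lesssim c_0$. For $c_0$ small this means
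\begin{equation}\label{rec1}
\omega\min\{h,\lambda_q^{-2}\}\lesssim c_0.
\end{equation}
If $\lambda_q^2h\ge L\ge1$, then \eqref{damp} on $[t-L\lambda_q^{-2},t]$ gives $1\lesssim e^{-cL}+c_0L^{3/2}$. This is false when $L$ is a large absolute constant and $c_0$ is small. So $\lambda_q^2h\lesssim1$, and \eqref{rec1} gives $\omega h\lesssim c_0$.
\end{proof}

\begin{Proposition}\label{layer}
A Leray-Hopf solution with $\alb_u<\infty$ is regular on $(0,T]$, and
\[
\limsup_{t\to0}\sqrt t\,\|u(t)\|_\infty\lesssim c_0.
\]
\end{Proposition}

\begin{proof}
By \eqref{bern} and the energy inequality,
\begin{equation}\label{low}
b_q(t)\lesssim\lambda_q^2\|u(0)\|_2.
\end{equation}
Suppose that $u$ is regular on $[s,b)$ and $[u]$ is unbounded there. Choose $t_n\uparrow b$ and $q_n$ with $b_{q_n}(t_n)=\max_{[s,t_n]}[u]\to\infty$. Then $q_n\to\infty$ by \eqref{low}, while $\lambda_{q_n}^2(t_n-s)\lesssim1$ by \eqref{record}. This is a contradiction. Since $\|u\|_\infty\lesssim\|u\|_2+[u]$, Leray's results in Subsection~\ref{sec:weak} show that $u$ is regular on $(0,T]$.

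Next, define the barrier $\Psi(h):=C_1c_0h^{-3/4}+Ah^{-1/2}$, where $C_1$ is a large absolute constant. Take $A$ so large that $b_q(t)\le AT^{-1/2}$ whenever $t\ge T/2$ or $\lambda_q<\alb_u$. We claim that
\begin{equation}\label{barrier}
[u(t)]\le\Psi(t-s),\qquad 0<s<t\le T.
\end{equation}
Otherwise, for some $s$, the ratio $b_q(t)/\Psi(t-s)$ has a maximum greater than $1$. Let it be attained at $(q,t)$. Then $t<T/2$ and $\lambda_q\ge\alb_u$. Put $h=t-s$, $H=b_q(t)$, and $\omega=\lambda_q^{1/2}H$. By maximality,
\[
[u]\le2H\ \text{ on }[t-h/2,t+h],\qquad b_q(t+h)\le2^{-1/2}H.
\]
Now \eqref{record} gives $\omega h\lesssim c_0$, and \eqref{slow} on $[t,t+h]$ gives $1\lesssim(\omega+\lambda_q^2)h$. Thus $\lambda_q^2h\gtrsim1$, and $H=\omega\lambda_q^{-1/2}\lesssim c_0h^{-3/4}$. For large $C_1$ this contradicts $H>\Psi(h)$, which proves \eqref{barrier}. Letting $s\to0$, we find $T_1>0$ such that
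\[
[u(t)]\lesssim c_0t^{-3/4},\qquad0<t\le T_1.
\]

Finally, let $g(t):=e^{t\Delta}u(t)$. On $(0,T_1]$ we have $\|u-g\|_\infty\lesssim t^{1/4}[u]\lesssim c_0t^{-1/2}$. Moreover, $g_t=2\Delta g-e^{t\Delta}\PP\dv(u\otimes u)$ and $[u\otimes u]\lesssim\|u\|_\infty[u]$. Hence, for $c_0$ small,
\[
\|g_t\|_\infty\le Ct^{-3/4}[u]+Ct^{-1/4}\|u\|_\infty[u]\le C'c_0t^{-3/2}+\frac1{4t}\|g\|_\infty.
\]
Integrating backward from $T_1$ gives $t^{1/4}\|g(t)\|_\infty\le T_1^{1/4}\|g(T_1)\|_\infty+4C'c_0t^{-1/4}$. We multiply by $t^{1/4}$ and let $t\to0$.
\end{proof}

\section{Proof of the main result}\label{sec:pf}

The main step is the following estimate.

\begin{Proposition}\label{stab}
There is an absolute constant $\el>0$ with the following property. Let $u$ be a Leray-Hopf solution that is regular on $(0,T]$ and satisfies $\sqrt t\|u(t)\|_\infty\le\el$ there. Then every weak solution $v$ with $\delta_v\ge0$ satisfies
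\[
\|v(t)-u(t)\|_2^2+\delta_v(t)\lesssim\|v(0)-u(0)\|_2^2,\qquad0<t\le T.
\]
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
For $c_0$ small, Proposition~\ref{layer} shows that $u$ is regular on $(0,T]$ and that Proposition~\ref{stab} applies on some interval $(0,T_0]$. On $[T_0,T]$ we use \eqref{rel} with $U=u$. Then $\cR=-(u\otimes w,\nabla w)$, so $|\cR|\le\|\nabla w\|_2^2+\|u\|_\infty^2\|w\|_2^2$. Since $u$ is bounded on $[T_0,T]$, Gr\"onwall's inequality finishes the proof.
\end{proof}

The rest of this section proves Proposition~\ref{stab}. By scaling we may take $t=T=1$. Fix $\tau\in(0,1)$. The implied constants will not depend on $\tau$. For fields on $[\tau,1]\times\R^3$ we write
\[
\|z\|_E^2:=\sup_{\tau\le t\le1}\|z(t)\|_2^2+\int_\tau^1\|\nabla z\|_2^2\,dt.
\]
Let $t_k:=\lambda_k^{-2}$ and $I_k:=(t_{k+1},t_{k-1})$. Choose $\varphi_k\in C_c^\infty(I_k)$, $k\ge0$, with $\varphi_k\ge0$, $|\varphi_k'|\lesssim\lambda_k^2$, and $\sum_k\varphi_k=1$ on $(0,1]$. Each $t$ lies in at most two of the intervals $I_k$.

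\subsection{The local determining wavenumber}
For now let $z$ be any vector field with $Z:=\|z\|_E<\infty$, extended by zero for $t\notin[\tau,1]$. Put
\[
\zeta(t,y):=\int_0^tz(s,y)\,ds,\qquad a_k(y):=\int_0^{t_{k-1}}|\nabla z(s,y)|\,ds.
\]
Then $|\nabla\zeta(t)|\le a_k$ for $t\in I_k$, and \eqref{hardy} gives
\begin{equation}\label{ak}
\sum_{k\ge0}\lambda_k^2\|a_k\|_2^2\lesssim\int_0^\infty\Big(\frac1t\int_0^t\|\nabla z\|_2\,ds\Big)^2dt\lesssim Z^2.
\end{equation}
Let $\eta>0$ be a small absolute constant, fixed below. Let $\theta$ be the continuous function equal to $0$ on $[0,\eta]$, equal to $1$ on $[2\eta,\infty)$, and linear in between. Define
\begin{equation}\label{ell}
\ell_k(y):=\max\Big\{\lambda_k^{-1},\ \sup_{x\in\R^3,\,R>0}\Big(R\,\theta\big((a_k)_{B(x,R)}\big)-|x-y|\Big)\Big\}.
\end{equation}
We call $\lb_k(y):=1/\ell_k(y)$ the local determining wavenumber on $I_k$. The next lemma says that the accumulated strain below $\lb_k$ is small, and that the set where $\lb_k<\lambda_k$ is controlled by the dissipation.

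\begin{Lemma}\label{wave}
{\rm (i)} The function $\ell_k$ is bounded and $1$-Lipschitz. The map $a_k\mapsto\ell_k$ is continuous from $L^2$ to $L^\infty$.

{\rm (ii)} If $R>\ell_k(y)$, then $(a_k)_{B(y,R)}<2\eta$.

{\rm (iii)} If $\ell_k(y)>\lambda_k^{-1}$, then $B(y,\ell_k(y))\subset O_k:=\{Ma_k>\eta\}$. Moreover,
\begin{equation}\label{Ok}
\sum_{k\ge0}\lambda_k^2|O_k|\lesssim\eta^{-2}Z^2.
\end{equation}
\end{Lemma}

\begin{proof}
A supremum of $1$-Lipschitz functions is $1$-Lipschitz if it is finite. Only radii $R>\lambda_k^{-1}$ matter in \eqref{ell}. For these radii, replacing $a_k$ by $a_k'$ changes the expression by at most $C\eta^{-1}\lambda_k^{1/2}\|a_k-a_k'\|_2$. This gives the continuity, and the choice $a_k'=0$ gives the boundedness.

If $(a_k)_{B(y,R)}\ge2\eta$, the choice $x=y$ shows that $\ell_k(y)\ge R$. This is (ii).

If $\lambda_k^{-1}<\ell<\ell_k(y)$, there is a ball with $(a_k)_{B(x,R)}>\eta$ and $R-|x-y|>\ell$. Then $B(y,\ell)\subset B(x,R)\subset O_k$. Finally, $|O_k|\lesssim\eta^{-2}\|a_k\|_2^2$, so \eqref{Ok} follows from \eqref{ak}.
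\end{proof}

Let $\varrho_k\ge0$ be a standard mollifier at scale $\lambda_k^{-1}$, supported in $B(0,\frac12\lambda_k^{-1})$. The part of $g\in H^1$ below the wavenumber $\lb_k$ is defined by
\[
S_kg:=\varrho_k*A_kg,\qquad A_kg(y):=(g)_{B(y,\ell_k(y))}.
\]
Since $\ell_k$ is $1$-Lipschitz, $|\nabla A_kg|\le2A_k|\nabla g|$. Let $B:=B(y,2\ell_k(y))$. If $|y'-y|\le\frac12\lambda_k^{-1}$, the ball $B(y',\ell_k(y'))$ lies in $B$ and has radius at least $\ell_k(y)/2$. Therefore
\begin{equation}\label{S1}
|\nabla^mS_kg(y)|\lesssim\lambda_k^m(|g|)_B,\qquad|\nabla^{m+1}S_kg(y)|\lesssim\lambda_k^m(|\nabla g|)_B,\qquad m\ge0.
\end{equation}
The operator $S_k$ preserves constants. So the pointwise Poincar\'e inequality gives, for almost every $y$,
\begin{equation}\label{S2}
|S_kg(y)-g(y)|\lesssim(|g-g(y)|)_B\lesssim\lb_k(y)^{-1}M(\nabla g)(y).
\end{equation}

\subsection{Transport by the low modes}
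To the field $z$ we associate the displacement
\begin{equation}\label{xi}
\xi(t):=\sum_{k\ge0}\varphi_k(t)S_k\zeta(t),\qquad\tau\le t\le1.
\end{equation}
Clearly $\xi(\tau)=0$. By \eqref{S1} and Lemma~\ref{wave}(ii), $\|\nabla\xi\|_\infty\lesssim\eta$. We fix $\eta$ so that
\[
\|\nabla\xi\|_\infty\le\tfrac12.
\]
Only finitely many terms of \eqref{xi} are nonzero, so \eqref{S1} also gives
\begin{equation}\label{xilip}
\|\xi_t\|_{W^{m,\infty}}\le C(m,\tau)\sup_s\|z(s)\|_2,\qquad m\ge0.
\end{equation}
Put $\Gamma:=t^{-1}|\nabla\xi|+t^{-1/2}|\nabla^2\xi|$. By \eqref{S1}, we have $|\xi|\lesssim M\zeta$ and $\Gamma\lesssim\sum_k1_{I_k}(t)\lambda_k^2Ma_k$. Hence \eqref{ak} yields
\begin{equation}\label{Gamma}
\sup_t\|\xi(t)\|_2^2+\sup_t\,t\|\Gamma(t)\|_2^2+\int_\tau^1\|\Gamma\|_2^2\,dt\lesssim Z^2.
\end{equation}
Since $\sum_k\varphi_k'=0$, we can write
\[
\xi_t-z=\sum_kh_k,\qquad h_k:=\varphi_k(S_kz-z)+\varphi_k'(S_k\zeta-\zeta).
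\]
The field $h_k$ vanishes for $t\notin I_k$. For $t\in I_k$ we have $\|\zeta(t)\|_2\lesssim t_kZ$, and so $\|h_k(t)\|_2\lesssim Z$. Also $\lb_k|h_k|\lesssim M(\nabla z)+\lambda_k^2Ma_k$ by \eqref{S2}. Using \eqref{ak} again, we obtain
\begin{equation}\label{hk}
\sum_k\int_\tau^1\|(1+\lb_k)h_k\|_2^2\,dt\lesssim Z^2.
\end{equation}

We now choose $z$ to be the difference of the two solutions, measured along this displacement.

\begin{Lemma}\label{fixed}
There is a field $z$ with $\|z\|_E<\infty$ such that, with $\xi$ given by \eqref{xi} and $X(t,y):=y+\xi(t,y)$,
\begin{equation}\label{z}
z(t,y)=v(t,X(t,y))-u(t,y),\qquad\tau\le t\le1.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\mathcal K$ be the set of fields $\xi$ on $[\tau,1]\times\R^3$ with
\[
\xi(\tau)=0,\qquad\|\nabla\xi\|_\infty\le\tfrac12,\qquad\|\xi(t)-\xi(s)\|_{W^{2,\infty}}\le L|t-s|.
\]
This set is convex, and it is compact for the locally uniform convergence of $(\xi,\nabla\xi)$. For $\xi\in\mathcal K$, the map $X(t,\cdot)$ is a diffeomorphism of $\R^3$, and both it and its inverse are $2$-Lipschitz. Define $z$ by \eqref{z}. Then $\|z\|_E\lesssim\|u(0)\|_2+\|v(0)\|_2$. Let $\mathcal T\xi$ be the displacement associated with this $z$. By \eqref{xilip}, $\mathcal T$ maps $\mathcal K$ into itself if $L$ is large, depending on $\tau$ and the data.

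Suppose that $\xi^n\to\xi$ in $\mathcal K$. Then $g\circ X^n(t)\to g\circ X(t)$ in $L^2$ for every $g\in L^2$. This is clear for $g\in C_c$ and follows in general by density. By the chain rule and dominated convergence, $z^n\to z$ in $L^2(\tau,1;H^1)$. Hence $\zeta^n(t)\to\zeta(t)$ and $a_k^n\to a_k$ in $L^2$, and $\ell_k^n\to\ell_k$ uniformly. It follows that $\mathcal T\xi^n\to\mathcal T\xi$ pointwise, and therefore in $\mathcal K$ by compactness. The Schauder-Tychonoff theorem provides a fixed point.
\end{proof}

From now on $z$, $Z$, $\xi$, $X$, and $\lb_k$ are those of Lemma~\ref{fixed}.

\subsection{Deleting the eddies above the wavenumber}
To use \eqref{hk} we need a velocity of size $\el(1+\lb_k)$, whereas $u$ is only of size $\el\lambda_k$ on $I_k$. We modify $u$ by cutting off its stress. Write
\[
u_t=\PP\dv\sigma,\qquad\sigma:=\nabla u-u\otimes u.
\]
By \eqref{smooth}, $\|\nabla^m\sigma(t)\|_\infty\lesssim\el t^{-1-m/2}$.

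For $j\ge0$, let $\mathcal F_j$ be the family of all balls
\[
B(y,R),\qquad R=2^{(k-j)/3}\ell_k(y),\qquad k\ge j,\quad y\in\R^3,
\]
for which $R>\lambda_j^{-1}$. Choose $\chi_j:\R^3\to[0,1]$ with $|\nabla^m\chi_j|\lesssim\lambda_j^m$ that vanishes on these balls and equals $1$ outside their doubles. The condition $R>\lambda_j^{-1}$ forces $\ell_k(y)>\lambda_k^{-1}$, so $B(y,\ell_k(y))\subset O_k$. By Vitali's covering lemma, dilating a family of balls by a factor $\mu\ge1$ multiplies the measure of their union by at most $C\mu^3$. Thus
\[
|\{\chi_j\ne1\}|\lesssim\sum_{k\ge j}2^{k-j}|O_k|.
\]
Set $\chi(s):=\chi_j$ for $t_{j+1}<s\le t_j$, and $\beta(s):=s^{-1}|\{\chi(s)\ne1\}|^{1/2}$. By \eqref{Ok},
\begin{equation}\label{beta}
\int_0^1\beta^2\,ds\lesssim\sum_{j\ge0}4^j\sum_{k\ge j}2^{k-j}|O_k|\lesssim\sum_{k\ge0}\lambda_k^2|O_k|\lesssim Z^2.
\end{equation}
Define
\[
\us(t):=u(1)-\int_t^1\PP\dv(\chi\sigma)\,ds,\qquad e:=u-\us,\qquad G:=(1-\chi)\sigma.
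\]
The field $\us$ is divergence-free and Lipschitz on $[\tau,1]$ with values in every $H^m$.

\begin{Lemma}\label{delete}
For $\tau\le t\le1$ we have $|\us|\lesssim\el t^{-1/2}$ and $|\nabla\us|\lesssim\el t^{-1}$, and
\begin{equation}\label{usharp}
|\us(t,y)|\lesssim\el(1+\lb_k(y))\qquad\text{if }t\in I_k.
\end{equation}
Moreover,
\begin{equation}\label{e}
\|e\|_E^2+\int_\tau^1\|G\|_2^2\,dt\lesssim\el^2Z^2.
\end{equation}
Finally, for $b=u$ or $b=\us$, and any field $W$,
\begin{equation}\label{sweep}
\int_\tau^1|(e,b\cdot\nabla W)|\,dt\lesssim\el^2Z\|W\|_E.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{Pdiv}, $\|\nabla^m\PP\dv(\chi\sigma)(s)\|_\infty\lesssim\el s^{-(3+m)/2}$. Integration in $s$ gives the first two bounds.

Let $t\in I_k$. Every $s\in(t,1]$ lies in $(t_{j+1},t_j]$ for some $j\le k$. With $R=2^{(k-j)/3}\ell_k(y)$ we have
\[
|\PP\dv(\chi\sigma)(s,y)|\lesssim\el\,t_j^{-1}R^{-1}.
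\]
Indeed, if $R\le\lambda_j^{-1}$ this follows from the previous bound. If $R>\lambda_j^{-1}$, then $\chi_j=0$ on $B(y,R)$ and we use \eqref{far}. Integrating in $s$, we find
\[
|\us(t,y)|\lesssim\el+\el\sum_{j\le k}2^{-(k-j)/3}\lb_k(y),
\]
which is \eqref{usharp}.

Next, $e_t=\PP\dv G$, $e(1)=0$, and $\|\nabla^mG(s)\|_2\lesssim\el s^{-m/2}\beta(s)$. Therefore
\[
\|\nabla e(t)\|_2\lesssim\el\int_t^1\beta(s)\frac{ds}s,\qquad\|e(t)\|_2^2=2\int_t^1(G,\nabla e)\,ds.
\]
Now \eqref{e} follows from \eqref{hardy} and \eqref{beta}.

To prove \eqref{sweep}, write $e(t)=-\int_t^1e_t(s)\,ds$. For each $s$ split $b(t)=b(s)+(b(t)-b(s))$. The first part is bounded by $C\el s^{-1/2}$. The second is $\PP\dv$ of a time integral of $-\sigma$ or $-\chi\sigma$, and that integral is bounded by $C\el\log(s/t)$. By Lemma~\ref{divcurl},
\[
\begin{split}
|(e_t(s),b(t)\cdot\nabla W(t))|
&\lesssim\el\Big(s^{-1/2}\|e_t(s)\|_2+\log\frac st\,\|\nabla e_t(s)\|_2\Big)\|\nabla W(t)\|_2\\
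&\lesssim\el^2\Big(1+\log\frac st\Big)\frac{\beta(s)}s\,\|\nabla W(t)\|_2.
\end{split}
\]
Since $\int_1^\infty(1+\log\vartheta)\vartheta^{-3/2}\,d\vartheta<\infty$, we conclude by \eqref{hardy} and \eqref{beta}.
\end{proof}

Combining \eqref{usharp} with \eqref{hk}, we arrive at the estimate that replaces \eqref{gronwall}:
\begin{equation}\label{key}
\int_\tau^1\int|\us|^2|\xi_t-z|^2\,dy\,dt\lesssim\el^2Z^2.
\end{equation}

\subsection{The energy estimate}
Let $F:=\nabla X=\mathrm{Id}+\nabla\xi$ and $J:=\det F$. We compare $v$ with the Piola transform $U$ of $\us$, defined by
\[
U\circ X:=J^{-1}F\us=:\us+d.
\]
For every test field $\phi$,
\begin{equation}\label{piola}
(U,\phi)=(F\us,\phi\circ X).
\end{equation}
Taking $\phi$ to be a gradient shows that $\dv U=0$. By \eqref{xilip}, $U$ is Lipschitz on $[\tau,1]$ with values in $H^3$, so it is admissible in \eqref{rel}. Lemma~\ref{delete} gives
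\begin{equation}\label{d}
|d|\lesssim\el\,t^{1/2}\Gamma,\qquad|\nabla d|\lesssim\el\,\Gamma,
\end{equation}
and hence $\|d\|_E\lesssim\el Z$ by \eqref{Gamma}. Put
\[
w:=v-U,\qquad W:=w\circ X,\qquad N:=(\nabla w)\circ X=(\nabla W)F^{-1}.
\]
By \eqref{z},
\begin{equation}\label{W}
W=z+e-d.
\end{equation}
In view of \eqref{e}, for $\el$ small we have
\begin{equation}\label{equiv}
\|w\|_E\sim\|W\|_E\sim Z.
\end{equation}

We now compute the remainder \eqref{defR}. Differentiate \eqref{piola} in time with $\phi$ fixed, and then take $\phi=w(t)\in H^1$. After one integration by parts, this gives, for almost every $t$,
\[
(U_t,w)=(\us_t,W)+(\us_t\cdot\nabla\xi,W)-(\xi_t,\us\cdot\nabla W)+(F\us\otimes\xi_t,N).
\]
Since $v\circ X=u+z$, a change of variables gives
\[
(\nabla U-U\otimes v,\nabla w)=\big(J\,\nabla(\us+d)F^{-1}-F\us\otimes(u+z),N\big).
\]
Therefore $\cR=\cR_1+\cR_2+\cR_3+\cR_4$, where
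\[
\begin{split}
\cR_1&:=(F\us\otimes(\xi_t-z),N)-(\xi_t-z,\us\cdot\nabla W),\\
\cR_2&:=-(z,\us\cdot\nabla W),\\
\cR_3&:=(\us_t\cdot\nabla\xi,W),\\
\cR_4&:=(\us_t,W)+\big(J\,\nabla(\us+d)F^{-1}-F\us\otimes u,N\big).
\end{split}
\]
We claim that
\begin{equation}\label{claim}
\int_\tau^1|\cR_i|\,dt\lesssim\el Z^2,\qquad i=1,2,3,4.
\end{equation}

For $\cR_1$ this follows from \eqref{key} and \eqref{equiv}, because $|N|\lesssim|\nabla W|$.

For $\cR_2$ we use \eqref{W} and the cancellation $(W,\us\cdot\nabla W)=0$ to get
\[
\cR_2=(e,\us\cdot\nabla W)-(d,\us\cdot\nabla W).
\]
The first term is covered by \eqref{sweep}. By \eqref{d}, the second is at most $C\el^2\|\Gamma\|_2\|\nabla W\|_2$, and we use \eqref{Gamma}.

For $\cR_3$ we recall that $\us_t=\PP\dv(\chi\sigma)$. Lemma~\ref{divcurl} gives
\[
|\cR_3|\lesssim\el t^{-1}\|\nabla\xi\|_2\|\nabla W\|_2\le\el\|\Gamma\|_2\|\nabla W\|_2.
\]

It remains to treat $\cR_4$. Write $\us_t=\dv(\chi\sigma)-\nabla\pi$, where $\pi=\Delta^{-1}\dv\dv(\chi\sigma)\in H^3$ and $\|\pi\|_{BMO}\lesssim\el/t$. Then
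\[
(\us_t,W)=-(\chi\sigma,\nabla W)+(\pi,\dv W).
\]
In the second term of $\cR_4$ we replace $F$ by $\mathrm{Id}$, $J$ by $1$, $N$ by $\nabla W$, and $d$ by $0$. Since $|\nabla\us|+|\us||u|\lesssim\el/t$, the error is $O(\el\|\Gamma\|_2\|\nabla W\|_2)$. Also $\nabla\us-\us\otimes u=\sigma-\nabla e+e\otimes u$. Thus
\[
\cR_4=(G-\nabla e,\nabla W)+(e,u\cdot\nabla W)+(\pi,\dv W)+O(\el\|\Gamma\|_2\|\nabla W\|_2).
\]
The first two terms are covered by \eqref{e} and \eqref{sweep}. For the pressure term, note that $\cof F:\nabla W=J(\dv w)\circ X=0$. Hence
\[
\dv W=(\mathrm{Id}-\cof F):\nabla W.
\]
The rows of $\mathrm{Id}-\cof F$ are divergence-free by Piola's identity, and they are bounded by $C|\nabla\xi|$. So \eqref{clms} gives $|(\pi,\dv W)|\lesssim\el\|\Gamma\|_2\|\nabla W\|_2$. This proves \eqref{claim}.

Since $\xi(\tau)=0$, we have $w(\tau)=v(\tau)-u(\tau)+e(\tau)$. We insert \eqref{e}, \eqref{equiv}, and \eqref{claim} into \eqref{rel}, and use $\delta_v\ge0$:
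\[
Z^2+\delta_v(1)\lesssim\|v(\tau)-u(\tau)\|_2^2+\delta_v(\tau)+\el Z^2.
\]
As $Z$ is finite, the last term is absorbed when $\el$ is a small absolute constant. To return to the original variables, we use \eqref{z}, \eqref{smooth}, and \eqref{Gamma} at $t=1$:
\[
\|v(1)-u(1)\|_2\lesssim\|(v-u)\circ X(1)\|_2\le\|z(1)\|_2+\|\nabla u(1)\|_\infty\|\xi(1)\|_2\lesssim Z.
\]
Consequently,
\[
\|v(1)-u(1)\|_2^2+\delta_v(1)\lesssim\|v(\tau)-u(\tau)\|_2^2+\delta_v(\tau),
\]
uniformly in $\tau$. Proposition~\ref{stab} follows by letting $\tau\to0$. \qed

\section{The averaged wavenumber and the critical Besov classes}\label{sec:besov}

\begin{proof}[Proof of Corollary~\ref{cor}]
We check in each case that $\alb_u<\infty$. Let $p\ge0$ and $|I|\le\lambda_p^{-2}$, and put $g(t):=\|u(t)\|_{B^{2/r-1}_{\infty,\infty}}$. Then
\[
\lambda_p\int_I\|u_p\|_\infty\,dt\le\lambda_p^{2-2/r}\int_Ig\,dt\le|I|^{1/r-1}\int_Ig\,dt.
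\]
In case (i) the right-hand side is at most $\|g\|_{L^r(I)}$, which tends to zero as $p\to\infty$, uniformly in $I$. In case (iii) it is at most $(1-\frac1r)^{-1}\|g\|_{L^{r,\infty}}\le c_0$.

In case (ii) the functions $\lambda_p^{-1}\|u_p(t)\|_\infty$ are equicontinuous on $[0,T]$. By \eqref{bern} they tend to zero on the dense set of times where $u(t)\in H^1$. So they tend to zero uniformly.

In case (iv) the times with $p>Q(t)$ contribute at most $c_0/2$ to the integral. For large $p$, so do the remaining times.
\end{proof}

We finish by showing that the corollary applies to data beyond the reach of the $BMO^{-1}$ theory. Recall that $BMO^{-1}$ consists of the divergences of $BMO$ matrix fields \cite{KT}. The building blocks below vary slowly in one direction, as in the work of Chemin and Gallagher \cite{CG}.

\begin{Proposition}\label{example}
Let $2<r<\infty$. There is a Leray-Hopf solution $u\in L^r(0,1;B^{2/r-1}_{\infty,\infty})$ such that $u(0)\notin BMO^{-1}$ and $u(0)\notin L^m$ for every $m>2$. In particular, $u(0)\notin H^s$ for every $s>0$.
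\end{Proposition}

\begin{proof}
Let $\mathcal N(f)$ be the supremum of $|B|^{-1/2}|(f,\psi)|$ over all balls $B$ and all $\psi\in C_c^\infty(B)$ with $\|\nabla\psi\|_2\le1$. Then $\mathcal N(f)\lesssim\|f\|_{BMO^{-1}}$. Let $\mathcal X:=L^r(0,\infty;\dot B^{2/r-1}_{\infty,\infty})$. Both $\mathcal N$ and the norm of $\mathcal X$ are invariant under the scaling of the NSE.

We first construct, for each $n\ge1$, a global regular solution $V^n$ with Schwartz datum such that
\begin{equation}\label{block}
\|V^n\|_{\mathcal X}\le2^{-n},\qquad\mathcal N(V^n(0))>n.
\end{equation}
Let $\phi$ be a real Schwartz function with $\phi(0)=1$ and with Fourier transform supported in the unit ball. For $0<\kappa\le1$, set
\[
h:=\phi(x_1,x_2,\kappa x_3)\sum_{j=j_0}^{j_1}j^{-1/2}\sin(\lambda_jx_1),\qquad V_0:=(-\partial_3h,0,\partial_1h),\qquad\bar V:=e^{t\Delta}V_0.
\]
By \eqref{bern}, uniformly in $j_1$ and $\kappa$,
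\[
\sqrt t\|\bar V(t)\|_\infty\lesssim j_0^{-1/2},\qquad\|\bar V\|_{\mathcal X}^r\lesssim\sum_{j\ge j_0}j^{-r/2}.
\]
We fix $j_0$ so that both quantities are small. Let $\psi_0\ge0$ be a bump function supported in a ball about the origin, of radius at most $1$, on which $\phi\ge1/2$. Let $\psi$ be the field with components $0$, $0$, and $\psi_0\sum_{j=j_0}^{j_1}j^{-1/2}\lambda_j^{-1}\cos(\lambda_jx_1)$. With $\Sigma:=\sum_{j=j_0}^{j_1}j^{-1}$, almost orthogonality gives $(V_0,\psi)\ge c\Sigma-C$ and $\|\nabla\psi\|_2^2\lesssim\Sigma$. We fix $j_1$ so large that this test field shows $\mathcal N(V_0)>n$ for all $\kappa$.

Every term of $\bar V\cdot\nabla\bar V$ contains a derivative in $x_3$. Hence, with $2/r+3/\alpha=1$,
\[
\|\bar V\cdot\nabla\bar V\|_2+\|\bar V\cdot\nabla\bar V\|_\alpha\le C(j_1)\kappa^{1/2}e^{-t}.
\]
The norm of $e^{t\Delta}$ from $L^2\cap L^\alpha$ to $L^\alpha$ is $O((1+t)^{-1/4-1/r})$. So the Duhamel integral of this term is $O(\kappa^{1/2})$ in $Y:=L^r_tL^\alpha_x$. The bilinear Duhamel operator of the NSE is bounded from $Y\times Y$ to $Y$ \cite{FJR}. If one of its arguments is $\bar V$, it has norm $O(j_0^{-1/2})$ on $Y$. Indeed, the kernel $(t-s)^{-1/2}s^{-1/2}$ acts boundedly on $L^r$ for $r>2$, by \eqref{hardy}. Thus the regular solution $V$ with datum $V_0$ satisfies, on every compact interval of existence,
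\[
\|V-\bar V\|_Y\le C(j_1)\kappa^{1/2}+\tfrac12\|V-\bar V\|_Y+C\|V-\bar V\|_Y^2.
\]
By continuity and the Prodi-Serrin criterion, for small $\kappa$ the solution $V$ is global and $\|V-\bar V\|_Y=O(\kappa^{1/2})$. Since $Y\subset\mathcal X$, this gives \eqref{block}.

Now replace $V^n$ by $\mu V^n(\mu^2t,\mu x)$. For large $\mu$ we have $\|V^n(0)\|_2^2\le2^{-n}$, and at least half of this integral comes from the bounded set $\{|V^n(0)|\ge2^{n^2}\}$. Take as many copies of $V^n$ as are needed for the squared $L^2$ norms of their data to add up to a number in $[2^{-n},2^{1-n}]$. List all the copies, for all $n$, as $V_1,V_2,\dots$.

We translate these copies one at a time. Let $u^i$ be the solution with datum $\sum_{l\le i}V_l(0)$. As $V_i$ is moved to infinity, its products with $u^{i-1}$ tend to zero in $C([0,1];H^3)$. By the stability of regular solutions, we can place $V_i$ so far away that $u^i$ is regular on $[0,1]$ and, for $0\le t\le1$ and $l<i$,
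\begin{gather*}
\|u^i-u^{i-1}-V_i\|_{H^2}\le2^{-i},\qquad|(V_i,V_l)|+|(\nabla V_i,\nabla V_l)|\le4^{-i},\\
\|u^i\|_{B^{2/r-1}_{\infty,\infty}}\le\max\big\{\|u^{i-1}\|_{B^{2/r-1}_{\infty,\infty}},\|V_i\|_{B^{2/r-1}_{\infty,\infty}}\big\}+2^{-i}.
\end{gather*}
We can also arrange that, on the test ball and on the bounded set attached to each copy, the moduli of all the other data add up to at most $1$.

The first line shows that $u^i$ converges in $C([0,1];L^2)\cap L^2(0,1;H^1)$. Its limit $u$ is therefore a Leray-Hopf solution. The second line gives
\[
\|u(t)\|_{B^{2/r-1}_{\infty,\infty}}\le1+C(r)\sum_n\|V^n(t)\|_{\dot B^{2/r-1}_{\infty,\infty}},
\]
which lies in $L^r(0,1)$ by \eqref{block}. Finally, for every $n$ and every finite $m>2$,
\[
\mathcal N(u(0))\ge n-C,\qquad\|u(0)\|_m^m\ge2^{-m}\,2^{(m-2)n^2}\,2^{-n-1}.
\]
Both lower bounds tend to infinity with $n$.
\end{proof}

\end{document}
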